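\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[\textbf{Dold's indices and linear perturbations}]{\textbf{Dold's indices and linear perturbations of holomorphic mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic mapping that fixes the origin of $\mathbb{C}^{n}$, and suppose that the origin is isolated among the fixed points of the iterate $f^{M}$. A theorem of G. Y. Zhang states that the local Dold index $P_{M}(f,0)$ is positive exactly when $Df(0)$ has a periodic point of period $M$. The original proof goes through normal forms, Cronin's theorem, a Kupka--Smale type theorem and a reduction to eigenvalues of prime order.

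We give a short proof that uses none of these. One application of the implicit function theorem turns a suitable periodic point of $Df(0)$ into a periodic point of $f(x)+Ex$, for a small matrix $E$. An induction on the fixed point index shows that the contribution of this point to $P_{M}(f,0)$ cannot be cancelled.
\end{abstract}

\subjclass[2020]{32H50, 37C25}
\maketitle

\section{\textbf{Introduction}}\label{S1}

\subsection{\textbf{Zero orders and fixed point indices}}

All holomorphic mappings below go from an open subset of $\mathbb{C}^{n}$ to $\mathbb{C}^{n}$, unless they carry parameters. The \emph{order} $\pi_{F}(a)$ of an isolated zero $a$ of such a mapping $F$ is the number of solutions near $a$ of $F(x)=w$, where $w$ is a small regular value. The \emph{index} of an isolated fixed point $a$ of $f$ is $\mu_{f}(a)=\pi_{id-f}(a)$.

We write $f^{k}$ for the $k$-th iterate of $f$. The \emph{period} of a periodic point $x$ always means the least $k\geq 1$ with $f^{k}(x)=x$. Thus $f^{d}(x)=x$ exactly when the period divides $d$.

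\subsection{\textbf{The local Dold index and Zhang's theorem}}

Let $M$ be a positive integer. Call the triple $(f,a,M)$ \emph{admissible} if $f$ is holomorphic near $a$ and $a$ is an isolated fixed point of both $f$ and $f^{M}$. Then $\mu_{f^{d}}(a)$ is defined for every divisor $d$ of $M$, and the \emph{local Dold index} \cite{Do} is
\begin{equation}
P_{M}(f,a)=\sum_{d\mid M}\nu(M/d)\,\mu_{f^{d}}(a).  \label{dold}
\end{equation}
Here $\nu$ is the M\"{o}bius function: $\nu(r)=(-1)^{l}$ if $r$ is a product of $l\geq 0$ distinct primes, and $\nu(r)=0$ otherwise. One thinks of $P_{M}(f,a)$ as the number of points of period $M$ hidden at $a$. Our purpose is to give a short proof of the main theorem of \cite{Zh}.

\begin{theorem}[Zhang]\label{main}
Let $M\geq 1$, let $f$ be holomorphic near $0\in\mathbb{C}^{n}$, and suppose that both $f$ and $f^{M}$ have an isolated fixed point at $0$. If the linear mapping $Df(0)$ has a periodic point of period $M$, then $P_{M}(f,0)>0$. Otherwise $P_{M}(f,0)=0$.
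\end{theorem}

\subsection{\textbf{Earlier work and the present proof}}

The vanishing statement goes back to Shub and Sullivan \cite{SS} and to Chow, Mallet-Paret and Yorke \cite{CMY}. We include the Shub--Sullivan argument for completeness.

The difficulty lies in the positivity, which Zhang obtained for $n=2$ in \cite{Zh2} and for all $n$ in \cite{Zh}. In \cite{Zh} he computes, by Cronin's theorem, the indices of a generic resonant normal form whose relevant eigenvalues have distinct prime orders. He then reaches the general case by successive perturbations and an arithmetic analysis of periods. The later methods of Gorbovickis \cite{Go} and of Qiao, Qu and Zhang \cite{QQZ} for computing $P_{M}(f,0)$ also start from resonant normal forms; see the account in \cite{QQ}. For morphisms of smooth projective varieties, the numbers (\ref{dold}) are multiplicities in dynatomic cycles. Hutz \cite{Hu1} proved that these are nonnegative, and studied when they are nonzero, by means of standard bases and the coefficients of iterated power series. He gave a deformation argument for the nonnegativity in \cite{Hu2}.

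From \cite{Zh} we keep the plan of proving positivity by finding a nearby mapping with a point of period $M$. The two steps of this plan are carried out differently.

In Section \ref{S2} we show that Dold indices add up under perturbation and are nonnegative, so that one point of period $M$ is enough. Both facts are known \cite{Zh,Hu2}. In those papers the nonnegativity is derived from a perturbation for which all fixed points of the $M$-th iterate are simple. We make only one of them simple, by adding $\varepsilon x$, and treat the others by induction.

In Section \ref{S3} we find the point of period $M$. We rescale by the size of the orbit and solve for the parameter with the implicit function theorem. This is a classical device of bifurcation theory, familiar from the Hopf bifurcation and from \cite{CR}. What makes it work here, whatever the resonances and Jordan blocks of $Df(0)$, is the choice of the vector $v$ in (\ref{v}). We have not found this argument in the literature on Theorem \ref{main}. It takes the place of Sections 3 and 4 of \cite{Zh}, and it involves no computation with the nonlinear terms of $f$.

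Section \ref{S4} completes the proof. Besides linear algebra and the implicit function theorem, we use only the textbook facts of Lemma \ref{basic}, whose derivation is recalled in the Appendix.

\section{\textbf{Additivity and nonnegativity of Dold's indices}}\label{S2}

The following properties of zero orders are classical; see \cite[\S 5]{AGV} and \cite{LL}.

\begin{lemma}\label{basic}
Let $F$ be holomorphic near the closure of a ball $B$, and let $a\in B$ be its only zero in $\overline{B}$.

\textup{(i)} We have $\pi_{F}(a)\geq 1$, with equality if $DF(a)$ is invertible.

\textup{(ii)} \textup{(Rouch\'{e})} If $G$ is holomorphic near $\overline{B}$ and $|G-F|<|F|$ on $\partial B$, then $G$ has finitely many zeros in $B$, and their orders add up to $\pi_{F}(a)$.

\textup{(iii)} If $U$ is a holomorphic $n\times n$ matrix function near $a$ and $U(a)$ is invertible, then $\pi_{UF}(a)=\pi_{F}(a)$.
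\end{lemma}

The only perturbations we need are linear ones. For a complex $n\times n$ matrix $E$, put
\begin{equation*}
f_{E}(x)=f(x)+Ex.
\end{equation*}

\begin{lemma}\label{split}
Let $(f,0,M)$ be admissible. There is a ball $B$ centered at $0$ with the following property. If $E$ is small enough and $g=f_{E}$, then the set $S$ of fixed points of $g^{M}$ in $B$ is finite, and
\begin{align}
\mu_{f^{M}}(0)&=\sum_{x\in S}\mu_{g^{M}}(x),  \label{sum1}\\
P_{M}(f,0)&=\sum_{x\in S}P_{M/k(x)}(g^{k(x)},x),  \label{sum2}
\end{align}
where $k(x)$ is the period of $x$ under $g$.
\end{lemma}

\begin{proof}
Take $B$ so small that $f^{M}$ is defined near $\overline{B}$ and fixes no point of $\overline{B}$ except $0$. For each $d\mid M$ the same is true of $f^{d}$, and $g^{d}\rightarrow f^{d}$ uniformly near $\overline{B}$ as $E\rightarrow 0$. So for small $E$, Lemma \ref{basic} (ii) shows that $S$ is finite and that
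\begin{equation*}
\mu_{f^{d}}(0)=\sum_{x\in S,\ k(x)\mid d}\mu_{g^{d}}(x)\qquad\text{for all }d\mid M.
\end{equation*}
The case $d=M$ is (\ref{sum1}). Now multiply by $\nu(M/d)$ and sum over $d$. A point $x\in S$ of period $k$ occurs for the divisors $d=ke$ with $e\mid (M/k)$, so it contributes
\begin{equation*}
\sum_{e\mid (M/k)}\nu\Big(\frac{M/k}{e}\Big)\,\mu_{(g^{k})^{e}}(x)=P_{M/k}(g^{k},x).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{nonneg}
$P_{M}(f,a)\geq 0$ for every admissible triple $(f,a,M)$.
\end{lemma}

\begin{proof}
We use strong induction on the positive integer $N=\mu_{f^{M}}(a)$, for all admissible triples at once. Translate $a$ to $0$. Apply Lemma \ref{split} with $E=\varepsilon I$, where $\varepsilon$ is small and no eigenvalue of $Df(0)+\varepsilon I$ is an $M$-th root of unity.

Then $0\in S$, and $\mu_{g^{d}}(0)=1$ for all $d\mid M$ by Lemma \ref{basic} (i). So the term of $x=0$ in (\ref{sum2}) is $\sum_{d\mid M}\nu(M/d)$, which is $0$ or $1$. Any other point $x\in S$ has $1\leq\mu_{g^{M}}(x)\leq N-1$, by (\ref{sum1}) and Lemma \ref{basic} (i); in particular there is no such point when $N=1$. If $k$ is the period of $x$, then $(g^{k})^{M/k}=g^{M}$, so the induction hypothesis applies to $(g^{k},x,M/k)$. Hence every term of (\ref{sum2}) is nonnegative.
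\end{proof}

The last lemma of this section serves only for the vanishing statement.

\begin{lemma}[Shub and Sullivan \cite{SS}]\label{shub}
Let $(h,0,m)$ be admissible, and suppose that no $m$-th root of unity other than $1$ is an eigenvalue of $Dh(0)$. Then $\mu_{h^{m}}(0)=\mu_{h}(0)$.
\end{lemma}

\begin{proof}
For $x$ near $0$ we have
\begin{equation*}
x-h^{m}(x)=\sum_{j=0}^{m-1}\big(h^{j}(x)-h^{j}(h(x))\big)=U(x)\,(x-h(x)),
\end{equation*}
where $U(x)=\sum_{j=0}^{m-1}\int_{0}^{1}D(h^{j})\big(\theta x+(1-\theta)h(x)\big)\,d\theta$. The eigenvalues of $U(0)$ are the numbers $1+\eta+\dots+\eta^{m-1}$, with $\eta$ an eigenvalue of $Dh(0)$. By hypothesis none of them is zero, so Lemma \ref{basic} (iii) applies.
\end{proof}

\section{\textbf{Rescaling and linear perturbations}}\label{S3}

In this section $M>1$, $f$ is holomorphic near the origin, $f(0)=0$ and $A=Df(0)$. No fixed point is assumed to be isolated. We shall prove the following.

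\begin{proposition}\label{key}
Suppose that $A$ has a periodic point of period $M$. Then there are a vector $v$ and a matrix function $E(t)$, holomorphic near $0\in\mathbb{C}$ with $E(0)=0$, such that $tv$ is a periodic point of $f_{E(t)}$ of period $M$ for every small $t\neq 0$.
\end{proposition}

Let $\lambda_{1},\dots,\lambda_{s}$ be \emph{all} the distinct eigenvalues of $A$ that are $M$-th roots of unity. Choose one eigenvector $v_{j}$ for each $\lambda_{j}$. These vectors are linearly independent. Put
\begin{equation}
v=v_{1}+\dots+v_{s},  \label{v}
\end{equation}
with $v=0$ if $s=0$. We need two facts from linear algebra.

\begin{lemma}\label{period}
The following are equivalent.

\textup{(a)} $A$ has a periodic point of period $M$.

\textup{(b)} No divisor $d<M$ of $M$ satisfies $\lambda_{j}^{d}=1$ for all $j$.

\textup{(c)} $v$ has period $M$ under $A$.
\end{lemma}

\begin{proof}
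Since $z^{M}-1$ has simple roots, $\ker(A^{M}-I)$ is the sum of the eigenspaces of the $\lambda_{j}$. If (b) fails for some $d$, then $A^{d}$ is the identity on this kernel, and (a) fails. Next, (b) implies (c) because $A^{d}v=\sum_{j}\lambda_{j}^{d}v_{j}$. Clearly (c) implies (a).
\end{proof}

\begin{lemma}\label{onto}
If $s\geq 1$, then the derivative $L$ of $E\mapsto (A+E)^{M}v$ at $E=0$ maps the space of $n\times n$ matrices onto $\mathbb{C}^{n}$.
\end{lemma}

\begin{proof}
Put $q_{j}(z)=\sum_{i=0}^{M-1}\lambda_{j}^{i}z^{M-1-i}=(z^{M}-1)/(z-\lambda_{j})$. Then
\begin{equation*}
L(E)=\sum_{i=0}^{M-1}A^{M-1-i}EA^{i}v=\sum_{j=1}^{s}q_{j}(A)\,Ev_{j}.
\end{equation*}
The vectors $Ev_{1},\dots,Ev_{s}$ can be prescribed freely, so the image of $L$ contains the image of every $q_{j}(A)$.

Let $\alpha$ be any eigenvalue of $A$. If $\alpha^{M}\neq 1$, then $q_{1}(\alpha)\neq 0$. If $\alpha^{M}=1$, then $\alpha=\lambda_{j}$ for some $j$, and $q_{j}(\alpha)=M\alpha^{M-1}\neq 0$. In both cases some $q_{j}(A)$ is invertible on the generalized eigenspace of $\alpha$. So the image of $L$ contains every generalized eigenspace of $A$, and these span $\mathbb{C}^{n}$.
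\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
By Lemma \ref{period}, $v$ has period $M>1$ under $A$; in particular $s\geq 1$. Let $f$ be holomorphic for $|x|<\rho$. For $|ty|<\rho$ put
\begin{equation*}
G_{t,E}(y)=Ey+\int_{0}^{1}Df(\theta ty)\,y\,d\theta .
\end{equation*}
This is holomorphic in $(t,E,y)$, and
\begin{equation}
G_{0,E}(y)=(A+E)y,\qquad G_{t,E}(y)=t^{-1}f_{E}(ty)\quad (t\neq 0).  \label{scale}
\end{equation}
The open set $|ty|<\rho$ contains $\{0\}\times\mathbb{C}^{n}$, so the iterates $G_{t,E}^{j}(v)$, $1\leq j\leq M$, are defined and holomorphic for $(t,E)$ near $(0,0)$. Consider
\begin{equation*}
\Phi(t,E)=G_{t,E}^{M}(v)-v.
\end{equation*}
We have $\Phi(0,E)=(A+E)^{M}v-v$. Thus $\Phi(0,0)=0$, and the derivative of $\Phi$ with respect to $E$ at $(0,0)$ is the surjection $L$ of Lemma \ref{onto}. The implicit function theorem, with $E$ restricted to a complement of $\ker L$, gives a holomorphic $E(t)$ with $E(0)=0$ and $\Phi(t,E(t))=0$.

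For $0<j<M$, the point $G_{t,E(t)}^{j}(v)$ tends to $A^{j}v\neq v$ as $t\rightarrow 0$. So $v$ has period exactly $M$ under $G_{t,E(t)}$ when $t$ is small. For $t\neq 0$, the substitution $x=ty$ conjugates $G_{t,E(t)}$ to $f_{E(t)}$ by (\ref{scale}). Hence $tv$ has period $M$ under $f_{E(t)}$.
\end{proof}

\begin{remark}
An arbitrary point of period $M$ would not do in place of $v$. If the eigenvector for some $\lambda_{i}$ were left out of (\ref{v}), then every remaining $q_{j}$ would be divisible by $z-\lambda_{i}$, and $L$ would take its values in the image of the singular matrix $A-\lambda_{i}I$.
\end{remark}

\section{\textbf{Proof of Theorem \ref{main}}}\label{S4}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $A=Df(0)$. If $M=1$, then $0$ has period $1$ under $A$, and $P_{1}(f,0)=\mu_{f}(0)\geq 1$. So let $M>1$.

Suppose that $A$ has a periodic point of period $M$. Let $B$ be the ball of Lemma \ref{split}, and let $v$ and $E(t)$ be given by Proposition \ref{key}. For small $t\neq 0$, formula (\ref{sum2}) holds for $g=f_{E(t)}$, and $tv$ is a point of $S$ of period $M$. Its term in (\ref{sum2}) is
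\begin{equation*}
P_{1}(g^{M},tv)=\mu_{g^{M}}(tv)\geq 1.
\end{equation*}
All other terms are nonnegative by Lemma \ref{nonneg}. Hence $P_{M}(f,0)>0$.

Suppose now that $A$ has no periodic point of period $M$. Then condition (b) of Lemma \ref{period} fails for some $d$. Let $p$ be a prime dividing $M/d$, so that $\lambda_{j}^{M/p}=1$ for all $j$. The squarefree divisors of $M$ come in pairs $r$, $pr$ with $p\nmid r$, and (\ref{dold}) becomes
\begin{equation}
P_{M}(f,0)=\sum_{r}\nu(r)\big(\mu_{f^{M/r}}(0)-\mu_{f^{M/(pr)}}(0)\big),  \label{pairs}
\end{equation}
where $r$ runs over the squarefree divisors of $M$ prime to $p$. Fix such an $r$ and put $e=M/(pr)$. An eigenvalue $\lambda$ of $A$ with $\lambda^{pe}=1$ is one of the $\lambda_{j}$, so also $\lambda^{re}=\lambda^{M/p}=1$. Since $p$ and $r$ are coprime, $\lambda^{e}=1$. Thus Lemma \ref{shub} applies with $h=f^{e}$ and $m=p$, and gives $\mu_{f^{pe}}(0)=\mu_{f^{e}}(0)$. Every term of (\ref{pairs}) therefore vanishes, and $P_{M}(f,0)=0$.
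\end{proof}

\section{Appendix}

We recall how Lemma \ref{basic} follows from degree theory. The real Jacobian determinant of a holomorphic mapping $F$ is $|\det DF|^{2}\geq 0$. So $\pi_{F}(a)$ is the local Brouwer degree of $F$ at $a$, and this degree is nonnegative.

In (ii), the zeros of $G$ in $B$ form a compact analytic subset of $B$, which is finite. The homotopy $F+\theta(G-F)$, $0\leq\theta\leq 1$, has no zero on $\partial B$, so $F$ and $G$ have the same degree on $B$. This degree is the sum of the local degrees.

In (i), the case of invertible $DF(a)$ is the inverse function theorem. In general, $F(x)+\varepsilon(x-a)$ has an invertible derivative at its zero $a$ for small $\varepsilon\neq 0$, so (ii) gives $\pi_{F}(a)\geq 1$.

In (iii), on a small ball about $a$ the function $U$ can be deformed through invertible matrix functions to the constant $U(a)$, and then to $I$, since $GL_{n}(\mathbb{C})$ is connected. This deforms $UF$ to $F$ without creating zeros, so the two local degrees agree.

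\end{document}
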